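\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{{\mathcal M}}
\newcommand{\p}{\varphi}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[The edit distance for Reeb graphs via filtrations]{The edit distance for Reeb graphs of surfaces via filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The edit distance of Di Fabio and Landi compares the Reeb graphs of two simple Morse functions on a closed orientable surface. They proved that it is stable and equal to the natural pseudo-distance, so that no stable distance exceeds it. We give a short elementary proof of this theorem, with the same edit operations, costs and constants. For stability, we replace the two functions by two filtrations of one triangulation, so that the only event to examine is the exchange of two simplices. For optimality, a single cut-and-paste argument covers all the operations. The proof needs no singularity theory, no cancellation or rearrangement of critical points, and no classification of Morse functions.
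\end{abstract}

\maketitle

\section*{Introduction}

The Reeb graph of a real function records how the components of its level sets appear, merge, split and vanish \cite{Re46}. To compare shapes through their Reeb graphs one needs a distance that is \emph{stable}, that is, bounded by the maximum norm of the difference of the functions. Among stable distances, the larger ones retain more information.

Several stable distances are known, among them the functional distortion distance \cite{BaGeWa14} and the interleaving distance \cite{SiMuPa16}; see \cite{Bo*21} for a survey. Di Fabio and Landi defined an edit distance $d_E$, first for curves \cite{DiLa12} and then for surfaces \cite{DiLa16}. Their main theorem states that, for simple Morse functions $f,g$ on a closed connected orientable surface,
\[
d_E(\Gamma_f,\Gamma_g)=\inf_{\xi}\|f-g\circ\xi\|_{C^0},
\]
where $\xi$ ranges over the diffeomorphisms of the surface. The right-hand side is the natural pseudo-distance of \cite{DoFr04}. The inequality $\le$ expresses stability, and the inequality $\ge$ expresses optimality among stable distances. Bauer, Landi and M\'emoli \cite{BaLaMe21} later constructed a stable and universal edit distance in the piecewise linear category. Its operations are zigzags of quotient maps and its cost is not a sum over the steps, so their result concerns a different distance. The only earlier proof of the equality above that we know is the one in \cite{DiLa16}. In this paper we simplify both of its halves.

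Our first contribution is a combinatorial proof of stability. The argument in \cite{DiLa16} follows a generic path of smooth functions. It uses Cerf's stratification \cite{Ce70}, universal deformations, and an enumeration of the singular levels met on the way. A separate reduction to canonical form shows that $d_E$ is finite. We instead assign a Reeb graph to each filtration of a triangulation, with one vertex for \emph{every} simplex. Along a segment between two filtrations no vertex is born or dies, and the labels move linearly. It then remains to see that, on a suitable common triangulation, the Reeb graphs of $f$ and $g$ become graphs of filtrations after births of arbitrarily small total cost. Finiteness of $d_E$ comes as a by-product.

The ingredients of this argument have been used before for other purposes. Interpolating between filtrations and examining one transposition at a time is how Cohen-Steiner, Edelsbrunner and Morozov \cite{CoEdMo06} prove the stability of persistence diagrams. Linear interpolation on a fixed triangulation also appears in \cite{BaLaMe21}. Bauer, Lange and Wardetzky \cite{BaLaWa12} point out that functions on all cells, unlike simplexwise linear functions, have no multiple saddles. Our births are the pairs of a discrete gradient in the sense of Forman \cite{Fo98}, obtained by the tree--cotree construction \cite{Ep03,LeLoTa03}. What we add is the link between these tools and the edit operations.

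Our second contribution is a uniform proof of optimality. In \cite{DiLa16}, relabelings are realized by homeomorphisms built from gradient flows and extended across the critical points. The other operations are treated by the cancellation and rearrangement theorems of \cite{Mi65}, together with the classification of simple Morse functions by their labeled Reeb graphs. We keep from \cite{DiLa16} the idea of cutting along level circles and interpolating on cylinders. We observe, however, that on the remaining parts of the surface \emph{any} diffeomorphism satisfies the required estimate. The classification of surfaces therefore suffices, for all operations at once.

Sections \ref{graphs}, \ref{deformations} and \ref{distance} recall labeled Reeb graphs, edit deformations and the edit distance. The textbook facts on surfaces that we use are listed in Section \ref{graphs}. Section \ref{stability} proves stability. Section \ref{others} proves the equality with the natural pseudo-distance and deduces that $d_E$ is optimal and is a metric. The problem of computing $d_E$, raised in \cite{DiLa16}, is not addressed here.

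\section{Labeled Reeb graphs}\label{graphs}

Throughout, $\M$ is a closed, connected, oriented smooth surface. We write $\F^0(\M)$ for the set of \emph{simple} Morse functions on $\M$, those whose critical points have pairwise distinct values. We use the following standard facts; for the first three see \cite[Ch.~6, 8, 9]{Hi76}.

\begin{itemize}
\item[(F1)] Let $a<b$ be regular values of $f\in\F^0(\M)$, and let $P$ be a component of $f^{-1}([a,b])$ with at most one critical point. If it has none, $P$ is a cylinder $S^1\times[a,b]$ on which $f$ is the projection. If it has a minimum (resp.\ a maximum), $P$ is a disk with boundary at level $b$ (resp.\ $a$). If it has a saddle, $P$ is a pair of pants with boundary at both levels.
\item[(F2)] Two compact connected oriented surfaces with the same Euler characteristic and the same number of boundary circles are diffeomorphic. The diffeomorphism can be chosen to preserve orientation and to induce any given bijection of the boundary circles.
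\item[(F3)] Any two orientation preserving diffeomorphisms of $S^1$ are isotopic. If finitely many disjoint smooth circles cut $\M$ into compact parts, and a homeomorphism of $\M$ embeds each part smoothly, then it can be made a diffeomorphism by a change inside any given neighborhood of the circles.
\item[(F4)] Two transverse closed $1$-dimensional submanifolds of $\M$ are subcomplexes of some triangulation of $\M$. (Cut along them, triangulate the parts, and subdivide so that the triangulations match.)
\end{itemize}

\begin{defi}
A \emph{labeled graph} is a finite graph, possibly with multiple edges but without loops, together with an injective real function $\ell$ on its vertices. Every vertex must have degree $1$ or $3$, and every vertex of degree $3$ must have both a lower and a higher neighbor with respect to $\ell$. Two vertices are \emph{consecutive} if no label lies strictly between theirs. We write $\Gamma\cong\Gamma'$ if there is a graph isomorphism that preserves labels.
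\end{defi}

For $f\in\F^0(\M)$, let $\Gamma_f$ be the space obtained by collapsing each component of each level set of $f$ to a point, and let $\bar f:\Gamma_f\to\R$ be the induced function. By (F1), $\Gamma_f$ is a labeled graph whose vertices are the critical points, labeled by their values. It is the \emph{labeled Reeb graph} of $f$. The following converse is well known (see \cite{MaSa11} for realization results of this kind).

\begin{prop}\label{realization}
Let $\Gamma$ be a connected labeled graph with $n_1$ vertices of degree $1$ and $n_3$ of degree $3$. Then $\Gamma\cong\Gamma_f$ for some $f\in\F^0(\M)$ if and only if $n_1-n_3=\chi(\M)$.
\end{prop}

\begin{proof}
For each vertex $v$ take an oriented disk or pair of pants, with a function as in (F1) having critical value $\ell(v)$. Choose it with one boundary circle slightly above $\ell(v)$ for each upward edge at $v$, and one slightly below for each downward edge. Join these circles by one cylinder for each edge, respecting levels and orientations. This gives a simple Morse function with Reeb graph $\Gamma$ on a closed connected oriented surface of Euler characteristic $n_1-n_3$. Sufficiency follows from (F2). Necessity holds because, by (F1), every $f$ decomposes $\M$ in this way.
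\end{proof}

\section{Edit deformations}\label{deformations}

We recall the operations of \cite[Def.~2.1]{DiLa16}. Labels before and after an operation are denoted by $\ell$ and $\ell'$.

\begin{defi}\label{moves}
The \emph{elementary deformations} of a labeled graph are the following.
\begin{itemize}
\item[(B)] Subdivide an edge $vv'$ by a new vertex $u$, and join $u$ to a new vertex $u'$ of degree $1$. The two new labels lie between $\ell(v)$ and $\ell(v')$, and make $u,u'$ consecutive.
\item[(D)] The inverse of (B): delete such a pair $u,u'$ and restore the edge $vv'$.
\item[(R)] Keep the graph and change the labels. The order of the vertices either stays the same or changes by the exchange of two consecutive non-adjacent vertices.
\item[(K)] Take an increasing path $v,u,u',v'$ in which $u,u'$ are consecutive and joined by only one edge. Replace it by an increasing path $v,u',u,v'$, each of $u,u'$ keeping its third edge. Only $u$ and $u'$ are relabeled. They remain consecutive, and their third edges keep their directions, upward or downward.
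\end{itemize}
A \emph{deformation} is a non-empty finite sequence of elementary deformations, each applied to the result of the preceding one.
\end{defi}

Type (K) is exactly the union of the three types that \cite{DiLa16} adopts from Kudryavtseva \cite{Ku99}. It is (K$_1$) if the third edges of $u$ and $u'$ have the same direction. Otherwise it is (K$_2$) if the third edge of $u$ goes downward, and (K$_3$) if it goes upward.

Elementary deformations produce labeled graphs, and preserve connectedness and $n_1-n_3$. By Proposition \ref{realization}, a deformation that starts at $\Gamma_f$ passes only through labeled Reeb graphs of functions in $\F^0(\M)$.

\section{The edit distance}\label{distance}

\begin{defi}[{\cite[Sect.~3]{DiLa16}}]
The \emph{cost} $c(T)$ of an elementary deformation $T$ of type (B) or (D) is half the absolute difference of the labels of $u$ and $u'$. For types (R) and (K) it is $\max_w|\ell(w)-\ell'(w)|$, taken over all vertices $w$. The cost of a deformation is the sum of the costs of its steps. The \emph{edit distance} is
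\[
d_E(\Gamma,\Gamma')=\inf\{c(T): T \text{ is a deformation with } T(\Gamma)\cong\Gamma'\}.
\]
\end{defi}

For the moment we allow the value $\infty$. The identity is a deformation of cost $0$, deformations can be concatenated, and each elementary deformation has an elementary inverse of the same cost. Hence $d_E$ vanishes on isomorphic graphs, satisfies the triangle inequality, and is symmetric.

\section{Stability}\label{stability}

In this section we prove the first half of the theorem of Di Fabio and Landi \cite[Thm.~4.1]{DiLa16}.

\begin{theorem}\label{stable}
For all $f,g\in\F^0(\M)$ we have $d_E(\Gamma_f,\Gamma_g)\le\|f-g\|_{C^0}$. In particular, some deformation turns $\Gamma_f$ into $\Gamma_g$.
\end{theorem}

We first prove the analogous inequality for filtrations, and then approximate Morse functions by filtrations.

Let $\Delta$ be a triangulation of $\M$, regarded as a finite set of simplices. It determines the usual decomposition of $\M$ into closed disks $H_\sigma$, $\sigma\in\Delta$, called \emph{handles} \cite[Ch.~6]{RoSa72}. These are a small disk around each $0$-simplex, a thin band along the rest of each $1$-simplex, and what is left of each $2$-simplex. Two handles meet only if one of the two simplices is a face of the other. For a subcomplex $L$, the union $N(L)$ of its handles is a compact surface. We call the components of $\partial N(L)$ the \emph{circles of $L$}.

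Suppose that we add to $L$ a simplex $\sigma$ whose proper faces lie in $L$. We say that $\sigma$ \emph{destroys} the circles of $L$ that meet $H_\sigma$, and \emph{creates} the circles of $L\cup\{\sigma\}$ that meet $H_\sigma$. The other circles are unchanged. There are three cases.
\begin{itemize}
\item A $0$-simplex creates the circle $\partial H_\sigma$ and destroys none.
\item A $1$-simplex destroys two circles and creates one, or destroys one and creates two. Here we use that $\M$ is orientable.
\item A $2$-simplex destroys the circle $\partial H_\sigma$ and creates none.
\end{itemize}
A destroyed circle never returns, since part of it has become interior.

\begin{defi}
A \emph{filtration} of $\Delta$ is an injective function $\p:\Delta\to\R$ with $\p(\sigma)<\p(\tau)$ whenever $\sigma$ is a proper face of $\tau$. Add the simplices one at a time in increasing order of $\p$. The graph $\Gamma_\p$ has vertex set $\Delta$ and labels $\p$. It has one edge for each circle that occurs in this process, joining the simplex that creates it to the simplex that destroys it.
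\end{defi}

By the three cases above, $\Gamma_\p$ is a labeled graph. Apart from its labels, it depends only on the order that $\p$ induces on $\Delta$.

\begin{lem}\label{exchange}
If two filtrations $\p,\psi$ differ by exchanging the values of two consecutive simplices $\sigma,\tau$, then $d_E(\Gamma_\p,\Gamma_\psi)\le 2|\p(\sigma)-\p(\tau)|$.
\end{lem}

\begin{proof}
Let $L$ consist of the simplices that precede both $\sigma$ and $\tau$, and put $L'=L\cup\{\sigma,\tau\}$. Neither simplex is a face of the other, so $H_\sigma$ and $H_\tau$ are disjoint.

Suppose that no circle of $L$ meets both handles. Then each of $\sigma,\tau$ destroys and creates the same circles in either order. The two graphs coincide, $\sigma$ and $\tau$ are not adjacent, and one deformation of type (R) exchanges their labels.

Suppose now that a circle of $L$ meets both handles. The handle of a new $0$-simplex meets no circle of $L$, and that of a new $2$-simplex contains the only circle it meets. So $\sigma$ and $\tau$ are $1$-simplices, and have degree $3$. In either order the second destroys a circle created by the first, so they are adjacent in both graphs.

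Call \emph{legs} the edges with exactly one endpoint in $\{\sigma,\tau\}$. The downward legs are the circles of $L$ that are not circles of $L'$, and the upward legs are the circles of $L'$ that are not circles of $L$. Thus the legs, their other endpoints and the rest of the graph are the same for $\p$ and $\psi$. Up to isomorphism, each of the two labeled graphs is determined by which legs are attached to the lower of the two vertices. There are legs in both directions, and their number is two or four according as $\sigma,\tau$ are joined by two edges or by one.
\begin{itemize}
\item If there are two legs, the lower vertex takes the downward one. So $\Gamma_\p\cong\Gamma_\psi$.
\item If one leg goes downward and three go upward, the lower vertex takes the downward leg and one upward leg. Any two of these three choices are related by a deformation of type (K$_1$). The case of three downward legs is symmetric.
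\item If two legs go each way, the lower vertex takes either both downward legs or one leg of each kind. The first choice is turned into each of the other four by a deformation of type (K$_2$), whose inverse has type (K$_3$).
\end{itemize}
Hence at most two deformations of type (K) are needed. Each can be taken to exchange the two labels, at cost $|\p(\sigma)-\p(\tau)|$.
\end{proof}

The next argument follows the pattern of \cite{CoEdMo06}.

\begin{lem}\label{segment}
For any two filtrations $\p,\psi$ of $\Delta$ we have
\[
d_E(\Gamma_\p,\Gamma_\psi)\le\max_{\sigma\in\Delta}|\p(\sigma)-\psi(\sigma)|.
\]
\end{lem}

\begin{proof}
Put $\p_t=(1-t)\p+t\psi$ for $t\in[0,1]$. Each $\p_t$ increases strictly from faces to cofaces, so it is a filtration unless two simplices tie. Each pair of simplices ties at most once. Two different pairs $\{\sigma,\tau\}$ and $\{\sigma',\tau'\}$ tie at the same time only if
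\[
\frac{\psi(\sigma)-\psi(\tau)}{\p(\sigma)-\p(\tau)}=\frac{\psi(\sigma')-\psi(\tau')}{\p(\sigma')-\p(\tau')}.
\]
This confines $\psi$ to finitely many hyperplanes in $\R^\Delta$. A small change of $\psi$ is a deformation of type (R) of small cost, so we may assume that ties occur one at a time, at $0<t_1<\dots<t_k<1$.

Let $m=\max|\p-\psi|$ and let $\eta>0$ be small. On an interval $[s,t]$ without ties, one deformation of type (R) and cost $(t-s)m$ turns $\Gamma_{\p_s}$ into $\Gamma_{\p_t}$. To pass from $t_j-\eta$ to $t_j+\eta$, first exchange the values of the two simplices that tie at $t_j$. They are consecutive and their values differ by at most $2\eta m$, so by Lemma \ref{exchange} this contributes at most $4\eta m$. The order is now that of $\p_{t_j+\eta}$, and a deformation of type (R) corrects the labels at cost at most $2\eta m$. Altogether $d_E(\Gamma_\p,\Gamma_\psi)\le(1+6k\eta)m$, and we let $\eta\to0$.
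\end{proof}

We turn to the approximation. An \emph{$\eps$-grid} for $f\in\F^0(\M)$ is a sequence of regular values $a_0<\dots<a_n$, with $a_0<\min f$ and $a_n>\max f$, such that each $[a_{i-1},a_i]$ is shorter than $\eps$ and contains at most one critical value. Its \emph{pieces} are the components $P$ of the sets $f^{-1}([a_{i-1},a_i])$, and they are described by (F1). We write $\partial_-P$ and $\partial_+P$ for the parts of $\partial P$ at levels $a_{i-1}$ and $a_i$. A triangulation is \emph{adapted} to the grid if every $f^{-1}(a_i)$ is a subcomplex. The pieces are then subcomplexes too.

The following lemma is a relative form of the tree--cotree construction \cite{Ep03,LeLoTa03}. In a list of simplices, a \emph{pair} is a simplex followed immediately by a coface of one dimension higher.

\begin{lem}\label{list}
Let $P$ be a piece in an adapted triangulation. The simplices of $P$ that are not in $\partial_-P$ can be listed, faces before cofaces, so that the list consists of disjoint pairs and of as many single simplices as $P$ has critical points.
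\end{lem}

\begin{proof}
We first remove the $2$-simplices. If $\partial_+P=\emptyset$, begin by removing any one of them alone. Otherwise begin by removing one together with a side that lies in $\partial_+P$. Since $P$ is a connected surface, as long as $2$-simplices remain, one of them shares a side with a removed one. Remove it together with that side. Every step leaves a connected complex that contains $\partial_-P$, and we end with a $1$-dimensional complex $G$.

Now build $P$ starting from $\partial_-P$. If $\partial_-P=\emptyset$, begin the list with a single $0$-simplex. As long as some $0$-simplex is missing, one of the missing ones is joined in $G$ to one already present. List it and the joining $1$-simplex as a pair. Next list singly the remaining $1$-simplices of $G$ outside $\partial_-P$, say $k$ of them. Finally, restore the removed simplices in reverse order.

Pairs and the circles of $\partial_-P$ contribute nothing to the Euler characteristic. If $P$ is a disk, exactly one of $\partial_\pm P$ is empty, so $1=\chi(P)=1-k$ and there is exactly one single simplex. Otherwise neither is empty, and the number of single simplices is $k=-\chi(P)$. This is $0$ for a cylinder and $1$ for a pair of pants.
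\end{proof}

\begin{lem}\label{approximation}
Let $\Delta$ be adapted to an $\eps$-grid for $f\in\F^0(\M)$. Then $\Delta$ has a filtration $\p$ such that $d_E(\Gamma_\p,\Gamma_f)\le\eps$ and $|\p(\sigma)-f(x)|\le\eps$ whenever $x\in\sigma\in\Delta$.
\end{lem}

\begin{proof}
Every simplex occurs in the list of exactly one piece. Concatenate the lists of Lemma \ref{list}, taking the pieces in order of increasing level. Faces then precede cofaces. Choose $\p$ increasing along this list, with values in $]a_{i-1},a_i[$ on the lists of the pieces over $[a_{i-1},a_i]$. This gives $|\p(\sigma)-f(x)|\le\eps$ for $x\in\sigma$. There is at most one single simplex over each interval, and we give it the critical value of $f$ in that interval. We also take the two values in each pair so close that their differences, summed over all pairs, are at most $\eps$.

Each pair $(\sigma,\tau)$ can be deleted from $\Gamma_\p$ by a deformation of type (D). Indeed, $\sigma$ and $\tau$ are consecutive, and there are two cases.
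\begin{itemize}
\item If $\sigma$ is a $0$-simplex, the band $H_\tau$ joins the circle $\partial H_\sigma$ to a different circle. So $\sigma$ has degree $1$ and is adjacent to $\tau$, whose other two edges go one downward and one upward.
\item If $\sigma$ is a $1$-simplex, the circle $\partial H_\tau$ runs along just one of the two long sides of the band $H_\sigma$. So it is one of two circles created by $\sigma$. Thus $\tau$ has degree $1$ and is adjacent to $\sigma$, whose other two edges go one downward and one upward.
\end{itemize}
Deleting one pair preserves these properties for the others. Deleting all of them costs at most $\eps$ and leaves a labeled graph $\Gamma$. It remains to show that $\Gamma\cong\Gamma_f$.

For a component $C$ of a level $f^{-1}(a_i)$, let $C^+$ be the boundary circle of the annulus $N(C)$ that lies on the upper side of $C$. Just before and just after the list of a piece $P$, the current subcomplex $L$ is a union of pieces, and $N(L)$ is $L$ with an outer collar. Its circles are therefore the $C^+$ with $C\subset\partial L$. It follows that the edges of $\Gamma_\p$ with exactly one endpoint in the list of $P$ are the $C^+$ with $C\subset\partial P$.

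Cut every edge $C^+$ in the middle. This divides $\Gamma_\p$ into parts, one for each piece $P$, with one loose end for each boundary circle of $P$. The deletions take place inside the parts and preserve the loose ends. After them, the part of a cylinder has two loose ends and no vertex, so it is an arc. The part of a disk or of a pair of pants has one or three loose ends and one vertex, labeled by the critical value, so it is a star around that vertex. Cutting $\Gamma_f$ at the points that represent the circles $C$ gives the same arcs and stars, joined in the same way. Hence $\Gamma\cong\Gamma_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $\eps>0$. Choose an $\eps$-grid $(a_i)$ for $f$, and put $A=\bigcup_i f^{-1}(a_i)$. By Sard's theorem there is an $\eps$-grid $(b_j)$ for $g$ that consists of regular values of $g|_A$. Then $\bigcup_j g^{-1}(b_j)$ is transverse to $A$, and by (F4) one triangulation $\Delta$ is adapted to both grids. Let $\p$ and $\psi$ be the filtrations of $\Delta$ that Lemma \ref{approximation} gives for $f$ and $g$. Evaluating $f$ and $g$ at a point of $\sigma$ shows that $|\p(\sigma)-\psi(\sigma)|\le\|f-g\|_{C^0}+2\eps$ for every $\sigma\in\Delta$. By Lemma \ref{segment},
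\[
d_E(\Gamma_f,\Gamma_g)\le d_E(\Gamma_f,\Gamma_\p)+d_E(\Gamma_\p,\Gamma_\psi)+d_E(\Gamma_\psi,\Gamma_g)\le\|f-g\|_{C^0}+4\eps.
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Comparison with other stable distances}\label{others}

We now prove that $d_E$ equals the natural pseudo-distance (Theorem \ref{equal}). Its optimality and the fact that it is a metric follow as Corollaries \ref{optimal} and \ref{metric}.

\begin{defi}[\cite{DoFr04,DiLa16}]
The \emph{natural pseudo-distance} between $f,g\in\F^0(\M)$ is
\[
d_N(f,g)=\inf_\xi\|f-g\circ\xi\|_{C^0},
\]
where $\xi$ ranges over the diffeomorphisms of $\M$.
\end{defi}

Since the diffeomorphisms form a group that preserves the norm, $d_N$ is symmetric and satisfies the triangle inequality.

\begin{lem}\label{paste}
Let $f,g\in\F^0(\M)$. If $T$ is an elementary deformation with $T(\Gamma_f)\cong\Gamma_g$, then $d_N(f,g)\le c(T)$.
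\end{lem}

\begin{proof}
By symmetry we may assume that $T$ is not of type (B). We choose disjoint sets $X_1,\dots,X_m\subset\Gamma_f$ and $Y_1,\dots,Y_m\subset\Gamma_g$, each a point or a closed edge. In the notation of Definition \ref{moves}:
\begin{itemize}
\item for type (D), $X_1$ is the edge $uu'$, and $Y_1$ is the point of the restored edge $vv'$ at height $(\ell(u)+\ell(u'))/2$;
\item for type (K), $X_1$ and $Y_1$ are the edges $uu'$ of the two graphs;
\item each remaining vertex (each vertex, for type (R)) is a set $X_i$, and the same vertex in $\Gamma_g$ is $Y_i$.
\end{itemize}
The complements of these sets consist of open arcs. The arcs of the two graphs correspond bijectively, an arc from $X_i$ to $X_j$ corresponding to an arc from $Y_i$ to $Y_j$. Moreover,
\begin{equation}\label{spread}
|\bar f(x)-\bar g(y)|\le c(T)\qquad\text{for all } x\in X_i,\ y\in Y_i.
\end{equation}
For vertices and for type (D), this is immediate from the definition of the cost. For type (K), we have $\bar f(X_1)=[\ell(u),\ell(u')]$ and $\bar g(Y_1)=[\ell'(u'),\ell'(u)]$. So $\bar f(x)-\bar g(y)$ lies between $\ell(u)-\ell'(u)$ and $\ell(u')-\ell'(u')$, which gives \eqref{spread}.

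Fix a small $\eps>0$. Extend each $X_i$ and $Y_i$ by height $\eps$ along every adjacent arc, and let $P_i$ and $Q_i$ be the preimages in $\M$ of the extended sets. By (F1), each of these surfaces is glued from disks, cylinders and pairs of pants in the pattern of a tree. So it is a sphere with one hole for each adjacent arc. By (F2) there are orientation preserving diffeomorphisms $\xi:P_i\to Q_i$ that match the boundary circles as the arcs are matched. However they are chosen, \eqref{spread} gives
\begin{equation}\label{bound}
|f-g\circ\xi|\le c(T)+2\eps
\end{equation}
on every $P_i$.

The rest of $\M$ consists, for each of the two functions, of one cylinder for each arc. Parametrize two corresponding cylinders by $S^1\times[0,1]$, preserving orientation and with corresponding ends, so that $f$ on the first and $g$ on the second are affine functions of $s\in[0,1]$. At the two ends, $\xi$ is already given by orientation preserving diffeomorphisms $\xi_0,\xi_1$ of $S^1$. Join them by an isotopy $\xi_s$, and put $\xi(\theta,s)=(\xi_s(\theta),s)$. Then $f-g\circ\xi$ is an affine function of $s$, so \eqref{bound} extends from the ends to the whole cylinder.

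We have obtained a homeomorphism $\xi$ of $\M$ that satisfies \eqref{bound}. By (F3), it can be made a diffeomorphism by a change inside disjoint annuli around the circles of $\partial P_i$. Take the annuli so thin that $g\circ\xi$ varies by less than $\eps$ on each. The change preserves the image of each annulus, so it alters $g\circ\xi$ by less than $\eps$. Hence $d_N(f,g)\le c(T)+3\eps$, and we let $\eps\to0$.
\end{proof}

We can now complete the proof of the main result of Di Fabio and Landi \cite[Thm.~5.6]{DiLa16}.

\begin{theorem}\label{equal}
For all $f,g\in\F^0(\M)$ we have $d_E(\Gamma_f,\Gamma_g)=d_N(f,g)$.
\end{theorem}

\begin{proof}
For every diffeomorphism $\xi$ we have $\Gamma_{g\circ\xi}\cong\Gamma_g$. So Theorem \ref{stable} gives $d_E(\Gamma_f,\Gamma_g)\le\|f-g\circ\xi\|_{C^0}$, and therefore $d_E\le d_N$.

Conversely, let $T=(T_1,\dots,T_r)$ turn $\Gamma_f$ into $\Gamma_g$. By Proposition \ref{realization}, the successive graphs are the labeled Reeb graphs of functions $f=f_0,f_1,\dots,f_r=g$ in $\F^0(\M)$. By Lemma \ref{paste},
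\[
d_N(f,g)\le\sum_{i=1}^r d_N(f_{i-1},f_i)\le\sum_{i=1}^r c(T_i)=c(T).
\]
Taking the infimum over $T$ gives $d_N\le d_E$.
\end{proof}

\begin{cor}\label{optimal}
Suppose that a function $d$ satisfies $d(f,g\circ\xi)=d(f,g)\le\|f-g\|_{C^0}$ for all $f,g\in\F^0(\M)$ and all diffeomorphisms $\xi$. Then $d(f,g)\le d_E(\Gamma_f,\Gamma_g)$. In particular, $d_E$ is the largest stable distance on isomorphism classes of labeled Reeb graphs of $\M$.
\end{cor}

\begin{proof}
We have $d(f,g)=d(f,g\circ\xi)\le\|f-g\circ\xi\|_{C^0}$ for every $\xi$. Now apply Theorem \ref{equal}.
\end{proof}

The bottleneck distance between persistence diagrams \cite{CoEdHa07} and the functional distortion distance \cite{BaGeWa14} satisfy the hypothesis. As in \cite{DiLa16}, both are therefore lower bounds for $d_E$.

The last corollary is deduced in \cite{DiLa16} from a theorem of \cite{CaDiLa15}. For completeness we give a direct proof, by an interleaving argument of the kind used in \cite{SiMuPa16}.

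\begin{cor}\label{metric}
The edit distance is a metric on isomorphism classes of labeled Reeb graphs of $\M$.
\end{cor}

\begin{proof}
We must show that $d_E(\Gamma_f,\Gamma_g)=0$ implies $\Gamma_f\cong\Gamma_g$. Choose a common grid $(a_i)$ for $f$ and $g$ such that each $[a_{i-1},a_i]$ contains at most one number that is a critical value of $f$ or of $g$. Choose $\delta>0$ so that no critical value lies within $3\delta$ of any $a_i$. By Theorem \ref{equal}, after composing $g$ with a diffeomorphism we have $\|f-g\|_{C^0}\le\delta$.

Let $I$ be a point $\{a_i\}$ or an interval $[a_{i-1},a_i]$, and let $I^r$ be its closed $r$-neighborhood. Then
\[
f^{-1}(I)\subset g^{-1}(I^{\delta})\subset f^{-1}(I^{2\delta})\subset g^{-1}(I^{3\delta}).
\]
By (F1), the composite of any two successive inclusions is bijective on components. Hence so is each inclusion. The same holds for $g^{-1}(I)\subset g^{-1}(I^\delta)$. We obtain bijections between the components of $f^{-1}(I)$ and of $g^{-1}(I)$, compatible with the inclusions of the level circles in the pieces. These incidence data determine the labeled Reeb graph. Indeed, a piece with two boundary circles gives an arc, and any other piece gives a star labeled by the critical value in its interval.
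\end{proof}

\begin{thebibliography}{99}

\bibitem{BaGeWa14} U. Bauer, X. Ge, and Y. Wang, \emph{Measuring distance between Reeb graphs}, Proc. 30th Annual Symposium on Computational Geometry, 2014, 464--473.

\bibitem{BaLaMe21} U. Bauer, C. Landi, and F. M\'emoli, \emph{The Reeb graph edit distance is universal}, Found. Comput. Math. \textbf{21} (2021), 1441--1464; arXiv:1801.01866.

\bibitem{BaLaWa12} U. Bauer, C. Lange, and M. Wardetzky, \emph{Optimal topological simplification of discrete functions on surfaces}, Discrete Comput. Geom. \textbf{47} (2012), 347--377.

\bibitem{Bo*21} B. Bollen, E. Chambers, J. A. Levine, and E. Munch, \emph{Reeb graph metrics from the ground up}, arXiv:2110.05631.

\bibitem{CaDiLa15} F. Cagliari, B. Di Fabio, and C. Landi, \emph{The natural pseudo-distance as a quotient pseudo-metric, and applications}, Forum Math. \textbf{27} (2015), 1729--1742.

\bibitem{Ce70} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

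\bibitem{CoEdHa07} D. Cohen-Steiner, H. Edelsbrunner, and J. Harer, \emph{Stability of persistence diagrams}, Discrete Comput. Geom. \textbf{37} (2007), 103--120.

\bibitem{CoEdMo06} D. Cohen-Steiner, H. Edelsbrunner, and D. Morozov, \emph{Vines and vineyards by updating persistence in linear time}, Proc. 22nd Annual Symposium on Computational Geometry, 2006, 119--126.

\bibitem{SiMuPa16} V. de Silva, E. Munch, and A. Patel, \emph{Categorified Reeb graphs}, Discrete Comput. Geom. \textbf{55} (2016), 854--906.

\bibitem{DiLa12} B. Di Fabio and C. Landi, \emph{Reeb graphs of curves are stable under function perturbations}, Math. Methods Appl. Sci. \textbf{35} (2012), 1456--1471.

\bibitem{DiLa16} B. Di Fabio and C. Landi, \emph{The edit distance for Reeb graphs of surfaces}, Discrete Comput. Geom. \textbf{55} (2016), 423--461. Our references to its statements and proofs are to the version arXiv:1411.1544.

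\bibitem{DoFr04} P. Donatini and P. Frosini, \emph{Natural pseudodistances between closed manifolds}, Forum Math. \textbf{16} (2004), 695--715.

\bibitem{Ep03} D. Eppstein, \emph{Dynamic generators of topologically embedded graphs}, Proc. 14th ACM--SIAM Symposium on Discrete Algorithms, 2003, 599--608.

\bibitem{Fo98} R. Forman, \emph{Morse theory for cell complexes}, Adv. Math. \textbf{134} (1998), 90--145.

\bibitem{Hi76} M. W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{Ku99} E. A. Kudryavtseva, \emph{Reduction of Morse functions on surfaces to canonical form by smooth deformation}, Regul. Chaotic Dyn. \textbf{4} (1999), 53--60.

\bibitem{LeLoTa03} T. Lewiner, H. Lopes, and G. Tavares, \emph{Optimal discrete Morse functions for 2-manifolds}, Comput. Geom. \textbf{26} (2003), 221--233.

\bibitem{MaSa11} Y. Masumoto and O. Saeki, \emph{A smooth function on a manifold with given Reeb graph}, Kyushu J. Math. \textbf{65} (2011), 75--84.

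\bibitem{Mi65} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{Re46} G. Reeb, \emph{Sur les points singuliers d'une forme de Pfaff compl\`etement int\'egrable ou d'une fonction num\'erique}, C. R. Acad. Sci. Paris \textbf{222} (1946), 847--849.

\bibitem{RoSa72} C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\end{thebibliography}

\end{document}
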